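# Three operations in each dimension for Grothendieck ∞-groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a coherator for Grothendieck ∞-groupoids with two generating operations in dimension 1 and three in every higher dimension. No coherator has fewer in any dimension. Only one generator in each dimension is a coherence law, and weak $n$-groupoids can be defined by a single axiom for every $n$.

The construction rests on an exact count. For any finite set of operations adequate for weak $n$-groupoids, we show that the least number of axioms is given by an Euler characteristic of that set.

**Contents.** 1. Introduction. 2. Background. 3. The size of a coherator. 4. Slices. 5. The number of axioms. 6. The operations of the next dimension.

## 1 Introduction

The ∞-groupoids of *Pursuing Stacks* ([Gr], see also [Mal]) are globular sets with operations, and the list of operations is called a coherator. Grothendieck did not write such a list down. He generated one by adjoining a cell between any two parallel operations on a pasting scheme, and repeating. The alternative is to specify the operations and coherence laws one by one, as is done for tricategories in [GPS]. This is generally regarded as impractical beyond low dimensions (see the introduction of [Ar]).

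Grothendieck's definition is now known to be correct. Henry reduced the homotopy hypothesis to a statement about pushouts in [Hen]. Lanari built a globular path object in [La1] and obtained a semi-model structure in dimension 3 in [La2], which led to the homotopy hypothesis in that dimension ([HL]). The pushout statement was recently proved for every coherator in [OAI].

This leaves the question of how much structure an ∞-groupoid needs. The coherators of [Mal], [Ar] and [Tay] have infinitely many generators in each positive dimension, and we know of none in the literature with finitely many.

Here we show that **three generators in each dimension suffice, and that three are necessary from dimension 2 on** (Theorem 3.2). In dimension $k\geq2$ they play the following roles:

- the first sends two composable $k$-cells to an inverse of their composite;
- the second does the work of all the whiskerings;
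- the third takes only cells of dimension less than $k$, and replaces all the identities, associators, interchangers and other constraints of dimension $k$.

By [OAI], globular sets with these operations and no equations model all homotopy types.

We also count axioms. Suppose weak $n$-groupoids are described with $a_k<\infty$ operations of dimension $k$, and put
$$\chi_n=\sum_{k=1}^n(-1)^{n-k}(a_k-1).$$
Then the least number of equations that completes the definition is exactly $\max(1,\chi_n)$ (Theorem 3.1). For our coherator $\chi_n=1$ for every $n$. These results concern the number of operations and axioms. The terms involved are large, and we give no closed formula for them.

The closest earlier results are about groups. Higman and Neumann defined groups by one law on division ([HN]). Tarski and Green determined how the number of axioms depends on the chosen operations (see [McN]), and McCune found single axioms for the two operations that we use in dimension 1 ([McC]). Homological lower bounds for the number of axioms are due to Malbos and Mimram ([MM]) and Ikebuchi ([Ik]). Our Lemma 3.4 adapts that kind of bound, and Section 5.1 adapts the Higman–Neumann device of hiding a word inside the group law.

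Section 2 sets up the language and recalls the results we use. Section 3 states the main theorems and proves the lower bounds. In Section 4 we construct slices, a one-sided variant of the cylinders of [La1], and use them to interpret $\chi_n$ as a rank. Section 5 finishes the count of axioms, and Section 6 constructs the three operations.

## 2 Background

### 2.1 Coherators as signatures

We regard globular sums as finite globular sets, and we compose in diagrammatic order. We write $D_k$ for the $k$-disc, $s,t$ for source and target, and $s_j,t_j$ for their $j$-dimensional versions. The globular sum $A\vee B$ is obtained by gluing the last vertex of $A$ to the first vertex of $B$.

If $\dim A\le k$, each maximal family of parallel $(k-1)$-cells of $A$ is arranged by the $k$-cells into a *string* $b_0\to b_1\to\dots\to b_m$. Keeping only $b_0$ from each string gives a globular sum $\partial A\subset A$ of dimension less than $k$. Sending $b_i$ to $b_0$ defines a map $\pi$ from the $(k-1)$-skeleton of $A$ onto $\partial A$.

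**Definition 2.1.** An *$n$-signature* $\Sigma$, with $1\le n\le\infty$, has a set $\Sigma_k$ of operations for each integer $1\le k\le n$. An operation $\omega\in\Sigma_k$ has an arity $A_\omega$, which is a globular sum of dimension at most $k$. It also has a source and a target $s\omega,t\omega$, which are parallel $(k-1)$-terms over $A_\omega$.

The *$k$-terms* over a globular set $B$ are generated inductively. They are the $k$-cells of $B$, called *variables*, and the expressions
$$\omega(f)\colon s\omega(f)\to t\omega(f),$$
where $\omega\in\Sigma_k$ and $f$ is a globular map from $A_\omega$ to the terms over $B$. Here $u(f)$ denotes substitution.

An *algebra* is an $n$-globular set $X$ equipped with such a cell $\omega(f)$ for each $\omega$ and each globular map $f\colon A_\omega\to X$. A globular map from $A$ to an algebra is called an *instance* of $A$.

The signature is *adequate* if, for each $1\le k\le n$, any two parallel $(k-1)$-terms over a globular sum of dimension at most $k$ are joined by a $k$-term.

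The terms over $B$ form the free algebra $F(B)$, and we put $P=F(D_0)$. Algebras built by freely attaching cells have the same description by terms.

A $k$-term involves only operations and variables of dimension at most $k$. Hence the generators of a cellular globular theory can be sorted by dimension (see also [La2, Section 6]). The coherators of [Ar], [Hen], [La2] and [OAI] are thus exactly the theories presented by adequate ∞-signatures. Every adequate $n$-signature extends to one of these, by adding all the required fillers in dimensions $n+1,n+2,\dots$ in turn.

From now on $n$ is finite and $\Sigma$ is an adequate $n$-signature.

An *equation* is a pair $(u,u')$ of parallel $n$-terms over a globular sum of dimension at most $n$. A set of equations is a *basis* if every algebra satisfying it satisfies all equations. An $n$-coherator in the sense of [La2, Section 2] is the theory presented by an adequate $n$-signature and a basis. Its models are Grothendieck $n$-groupoids.

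A *congruence* on an algebra is an equivalence relation on its $n$-cells that relates only parallel cells and is preserved by the operations in $\Sigma_n$. It is *coherent* if it contains all instances of all equations.

### 2.2 Collapsible algebras

An *expansion* at a cell $u$ freely adjoins a cell $y$ parallel to $u$ and a cell $u\to y$. An algebra is *collapsible* if it is obtained from $P$ by finitely many expansions. For example, $F(A)$ is collapsible for every globular sum $A$: start from the first vertex and add the strings in order of increasing dimension.

The following is all that we use from the homotopy theory of ∞-groupoids.

**Theorem 2.2.** *Fix any coherator.*

1. ([OAI, Theorem 1.1]) *An expansion of a cellular ∞-groupoid is a weak equivalence.*
2. ([OAI], with [Hen, Corollary 5.3.13]) *Realization and the fundamental ∞-groupoid form a Quillen equivalence with spaces. The latter functor preserves homotopy groups* ([Ar, Section 8]), *so for a globular set $B$ the homotopy groups of $F(B)$ are those of the CW complex $|B|$.*
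3. ([Ar, Section 4]) *In an ∞-groupoid $X$, the $m$-cells modulo $(m+1)$-cells form a groupoid. Its automorphism group at an $(m-1)$-cell $y$ is isomorphic to $\pi_m(X,s_0y)$. If $X$ is connected with trivial homotopy groups, any two parallel cells are joined by a cell.*

**Lemma 2.3.** *Let $\sim$ be a coherent congruence on $X$, and let $A$ be a globular sum of dimension at most $n+1$. Let $f$ map the $n$-skeleton of $A$ to $X$, with $f(sx)\sim f(tx)$ for every $(n+1)$-variable $x$. Then $u(f)\sim u'(f)$ for all parallel $n$-terms $u,u'$ over $A$.*

*Proof.* We have $u(f)\sim u(f\pi)\sim u'(f\pi)\sim u'(f)$. The middle step is an instance of the equation $(u(\pi),u'(\pi))$ over $\partial A$. ∎

**Lemma 2.4.** *Let $\Gamma$ be a collapsible $\Sigma$-algebra. Any two parallel cells of $\Gamma$ of dimension less than $n$ are joined by a cell. Every coherent congruence on $\Gamma$ relates all parallel $n$-cells.*

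*Proof.* Extend $\Sigma$ to a coherator and perform the same expansions there. The cells of dimension at most $n$ are unchanged. By Theorem 2.2(1) and (3), all parallel pairs are joined. This proves the first claim.

There are no generators of dimension $n+1$, so every $(n+1)$-cell has the form $\omega(f)$. Lemma 2.3 and induction on this expression show that its source and target are related by every coherent congruence. ∎

We will often use the following consequence. Every globular sum $A$ of dimension at most $n$ maps to $P$. If $A'\subset A$ is another globular sum, there is a *retraction* $A\to F(A')$ fixing $A'$, so every instance of $A'$ extends to $A$. Both maps are constructed one cell at a time.

### 2.3 Chains and weights

Let $\mathbb ZB$ be the chain complex of a globular set $B$, with $\partial x=tx-sx$. For a globular sum its reduced homology vanishes.

To a $k$-term $u$ over $B$ we attach a $k$-chain $\langle u\rangle=\sum_x\varepsilon(u,x)\,x$ and a *weight* $v(u)$ in the free abelian group $L_k$ on $\Sigma_k$, where $L_0=0$. For a variable, put $\langle x\rangle=x$ and $v(x)=0$. For $\omega\in\Sigma_k$, put $v(\omega)=\omega$, and let $\langle\omega\rangle$ be the unique $k$-chain of $A_\omega$ with boundary $\langle t\omega\rangle-\langle s\omega\rangle$. The definition is completed by the case $u=\omega$ of the formulas
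$$\langle u(f)\rangle=\sum_x\varepsilon(u,x)\langle fx\rangle,\qquad v(u(f))=v(u)+\sum_x\varepsilon(u,x)\,v(fx).\tag{1}$$
Induction on terms shows that (1) holds for every $u$, and that $\partial\langle u\rangle=\langle tu\rangle-\langle su\rangle$.

In particular, the two sides of an equation $(u,u')$ have the same chain. The *weight of the equation*, $v(u')-v(u)$, is therefore unchanged by substitution. Let $V_n\subset L_n$ be the subgroup generated by the weights of equations. For $k<n$ define $V_k$ in the same way from the $k$-truncation of $\Sigma$, with $V_0=0$.

### 2.4 Transport

Assume $n\geq2$. Let $Q=D_{n-1}\vee D_1\vee D_n$, and call the top variables of its summands $c,p,z$. The next lemma moves an $n$-cell to a prescribed source. It corrects the boundary one dimension at a time, as in the division lemma [Ar, Lemma 4.12].

**Lemma 2.5.** *There is an $n$-term $H(c,p,z)$ over $Q$ with source $c$ and chain $z$.*

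*Proof.* For $j<m\le n$, choose an $m$-term $W_j(l,z,r)$ in an $m$-variable $z$ and $(j+1)$-variables $l,r$ with $tl=s_jz$ and $sr=t_jz$. For $m=j+1$ it goes from $sl$ to $tr$. For larger $m$ it goes from $W_j(l,sz,r)$ to $W_j(l,tz,r)$. By induction on $m$, the coefficient of $z$ in its chain is 1.

Put $z_0=z$. Suppose that $j\le n-2$, that $z_j$ has the same faces as $c$ below dimension $j$, and that $sz_j$ is a term over $\partial Q$. By Lemma 2.4 we can choose terms $l\colon s_jc\to s_jz_j$ and $r\colon t_jz_j\to t_jc$ over $\partial Q$. Put $z_{j+1}=W_j(l,z_j,r)$.

The term $z_{n-1}$ has chain $z$, and its source is a term over $\partial Q$ parallel to $c$. Precompose it with an $n$-term $c\to sz_{n-1}$ over $\partial Q$. ∎

Fix any terms $xy$ and $x^{-1}$ for the composite and the inverse of $n$-cells along $(n-1)$-cells. A *word* in some $n$-terms is a term built from them with these two operations.

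**Lemma 2.6.** *Let $x$ be an $n$-variable of an $n$-dimensional globular sum $A$. Let $u,z$ be $n$-terms over $A$ with $\varepsilon(z,x)=1$, and put $m=\varepsilon(u,x)$. If $m\geq0$, then $u$ is parallel to a word*
$$H(c_1,p_1,z)\cdots H(c_m,p_m,z)\,h$$
*in which the $n$-term $h$ does not contain $x$. If $m<0$, then $u$ is parallel to the inverse of such a word with $-m$ factors $H$.*

*Proof.* For parallel $(n-1)$-terms $b,b'$, let $\deg(b,b')$ be the coefficient of $x$ in the unique $n$-chain with boundary $\langle b'\rangle-\langle b\rangle$. Choose a 1-term $p\colon t_0b\to s_0z$. The target $b^+$ of $H(b,p,z)$ satisfies $\deg(b,b^+)=1$. So it suffices to show that if $\deg(b,b')=0$, then $b$ and $b'$ are joined by a term over $B=A\setminus\{x\}$.

Extend $\Sigma$ to a coherator. The space $|B|$ is obtained from the boundary of $x$ by successively gluing discs along faces, so $|B|\simeq S^{n-1}$. Let $y=tb$. By Theorem 2.2(2) and (3), the classes of $(n-1)$-cells $g\colon y\to y$ of $F(B)$ form an infinite cyclic group.

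Chains add under composition, so $g\mapsto\deg(\mathrm{id}_y,g)$ is a homomorphism from this group to $\mathbb Z$. It takes the value 1 at $\mathrm{id}_y^+$, so it is an isomorphism. It vanishes on $b^{-1}b'$. Hence $b$ and $b'$ have the same class in $F(B)$. ∎

For $z=x$ we call such a word a *normal form of $u$ at $x$*. When $n=1$, a normal form means a word parallel to $u$ in the 1-variables and in terms containing no 1-variable. It exists because $A$ is a string, and the total exponent of $x$ in it is $\varepsilon(u,x)$.

## 3 The size of a coherator

Write $a_k=|\Sigma_k|$. When these numbers are finite, put $\chi_0=0$ and $\chi_k=a_k-1-\chi_{k-1}$, which agrees with the formula in the introduction.

**Theorem 3.1.** *Let $\Sigma$ be a finite adequate $n$-signature. Then $\chi_n\geq0$, and the least size of a basis is $\max(1,\chi_n)$.*

For example, groupoids with identity, composition and inverse need exactly two axioms, as groups do.

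**Theorem 3.2.** *There is a coherator presented by a signature with $a_1=2$ and $a_k=3$ for all $k\geq2$. In each dimension $k$, exactly one of its operations has an arity of dimension less than $k$. For each $n$, its $3n-1$ operations of dimension at most $n$ and a single equation present an $n$-coherator.*

*Every signature presenting a coherator has $a_1\geq2$ and $a_k\geq3$ for all $k\geq2$.*

Theorem 3.1 is proved in Section 5. Theorem 3.2 also needs the following inductive step, which is proved in Section 6.

**Proposition 3.3.** *Let $\Sigma$ be a finite adequate $n$-signature, and put $q=\max(1,\chi_n)$. Then $\Sigma$ extends to an adequate $(n+1)$-signature with $q+2$ operations of dimension $n+1$. Exactly $q$ of these have an arity of dimension at most $n$.*

*Proof of Theorem 3.2.* In dimension 1, take an operation $\iota(a)\colon a\to a$ and an operation $\delta(x,y)\colon ty\to sx$ on composable arrows. This signature is adequate, since $\delta(\iota,x)$ reverses $x$ and the reverse of $\delta(x,y)$ is a composite. It has $\chi_1=1$.

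If $\chi_n=1$, Proposition 3.3 adds three operations, and then $\chi_{n+1}=3-1-1=1$. The union of these signatures presents the required coherator. Theorem 3.1 provides the single equations.

For the lower bound we exhibit operations of three mutually exclusive kinds in $\Sigma_k$.

First, a smallest $k$-term over $D_{k-1}$ has the form $\omega(f)$ with $\dim A_\omega<k$. For this operation $\langle\omega\rangle=0$.

Second, a $k$-term over $D_k$ that reverses the top variable has the form $\omega(f)$, where $s\omega$ and $t\omega$ are distinct variables. For this operation $\langle\omega\rangle\neq0$.

Third, for $k\geq2$ there is an operation with $\langle\omega\rangle\ne0$ whose source and target are not both variables. Suppose there is none. Whenever $\varepsilon(\omega,x)\neq0$, the variable $x$ then lies on the string between $s\omega$ and $t\omega$, so $sx$ is parallel to $s\omega$. By (1) and induction, $su$ is parallel to $sx$ for every $k$-term $u$ with $\varepsilon(u,x)\ne0$. The term $H$ of Lemma 2.5 contradicts this. ∎

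**Lemma 3.4.** *If $\Sigma$ is finite, every basis has at least $\max(1,\operatorname{rank}V_n)$ elements.*

*Proof.* The empty set is not a basis, since the terms $x$ and $(x^{-1})^{-1}$ are distinct.

Given fewer than $\operatorname{rank}V_n$ equations, choose $\varphi\colon L_n\to\mathbb Q$ that vanishes on their weights but not on $V_n$. Consider the algebra with one cell in each dimension below $n$, with $\mathbb Q$ as its set of $n$-cells, and with
$$\omega(f)=\varphi(\omega)+\sum_x\varepsilon(\omega,x)f(x)\qquad(\omega\in\Sigma_n).$$
In it, $u(f)=\varphi(v(u))+\sum_x\varepsilon(u,x)f(x)$ for every $n$-term $u$. So it satisfies exactly those equations whose weight is killed by $\varphi$. These include the given equations but not all equations. ∎

**Remark 3.5.** Adding redundant operations in the construction above shows that every sequence $(a_k)$ with all $\chi_k\geq1$ comes from a coherator. Theorem 3.1 shows that $\chi_k\ge0$ is necessary. We do not know whether $\chi_k=0$ can occur for some $k\geq 2$.

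## 4 Slices

In this section we prove that a finite signature has a finite basis and that $\operatorname{rank}V_n=\chi_n$. Both facts come from choosing a preferred $n$-cell with each boundary.

### 4.1 Cones

Let $X$ be an algebra with a vertex $o$, and let $\dim B<n$. A *cone* on $f\colon B\to X$ assigns to each $k$-cell $y$ of $B$ a $(k+1)$-cell $p_y\colon\kappa(y)\to f(y)$. For $k=0$ we set $\kappa(y)=o$. For $k>0$, the $k$-cell $\kappa(y)$ is computed from the cone on the boundary of $y$, as follows.

Suppose $\kappa$ is defined below dimension $k$, where $k\le n$. For finite $B$ of dimension less than $k$, the triples $(o,f,p)$ correspond to homomorphisms $C(B)\to X$, where $C(B)$ is obtained from $P$ by one expansion for each cell of $B$. Let $S^{k-1}$ be the boundary sphere of $D_k$. By Lemma 2.4 we can choose a $k$-cell of $C(S^{k-1})$ filling this sphere, and $\kappa$ is its image. In particular, a cone on the boundary of an $n$-cell $u$ determines an $n$-cell $\kappa(u)$ parallel to $u$.

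**Lemma 4.1.** *For each $\omega\in\Sigma_n$ there is a pair $Z_\omega$ of parallel $n$-cells in a collapsible algebra, with the following property.*

*Let $A$ be a globular sum of dimension at most $n$. Every cone in $F(A)$ on the $(n-1)$-skeleton of $A$ extends to all terms of dimension less than $n$, in such a way that for each $f\colon A_\omega\to F(A)$ the pair*
$$\big(\kappa(\omega(f)),\ \omega(\kappa f)\big)\tag{2}$$
*is the image of $Z_\omega$ under a homomorphism. Here $\kappa f$ agrees with $f$ below dimension $n$ and sends an $n$-variable $x$ to $\kappa(fx)$.*

*Proof.* The cones on single cells form an $(n-1)$-globular set $o/X$, and a map $B\to o/X$ is a map $B\to X$ with a cone on it. We lift the operations of dimension $k<n$ from $X$ to $o/X$, naturally in $(X,o)$, by induction on $k$.

For $\omega\in\Sigma_k$ it suffices to treat the universal cone, in $X=C(A_\omega)$. Evaluating $s\omega$ and $t\omega$ in $o/X$ gives a cone on the boundary of the cell $\omega$. Lemma 2.4 provides a cell $\kappa(\omega)\to\omega$ that completes it.

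By freeness, the given cone now extends to a section of $o/F(A)\to F(A)$ in dimensions below $n$ that preserves these operations. For $\omega\in\Sigma_n$, the pair (2) depends only on the induced cone on the $(n-1)$-skeleton $B$ of $A_\omega$, and it does so naturally. Let $Z_\omega$ be this pair for the universal cone, in $C(B)$. ∎

**Proposition 4.2.** *If $\Sigma$ is finite, it has a finite basis.*

*Proof.* For $k<n$, let $\Gamma_k$ be the expansion of $C(D_k)$ at the top cell $b$ of $D_k$, with new cells $y$ and $x\colon b\to y$. This algebra is collapsible. By Lemma 2.4 its cone extends over $y$, and also over $x$ if $k+1<n$. For $k+1=n$, let $Z$ be the pair $(\kappa(x),x)$.

By Lemma 2.4, each of the finitely many pairs $Z$ and $Z_\omega$ lies in the congruence generated by the instances of finitely many equations. Let $\mathcal S$ be the finite set of all these equations.

Now let $A$ be a globular sum of dimension at most $n$, and let $\sim$ be the congruence on $F(A)$ generated by $\mathcal S$. Any loop at the first vertex $o$ is a cone on $o$. Build $A$ from $o$ by expansions, and extend the cone at each step by the choices made in $\Gamma_k$.

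Then $\kappa(x)\sim x$ for every $n$-variable $x$, because this pair is an image of $Z$. Lemma 4.1 and induction on terms give $\kappa(u)\sim u$ for every $n$-term $u$. Since $\kappa(u)$ depends only on the boundary of $u$, parallel $n$-terms are congruent. Thus $\mathcal S$ is a basis. ∎

### 4.2 The rank of $V_n$

**Lemma 4.3.** *Let $\Delta$ assign an element of an abelian group $M$ to each pair of parallel $n$-cells of $P$. Assume that:*

- (a) *$\Delta(u,u')+\Delta(u',u'')=\Delta(u,u'')$;*
- (b) *$\Delta(\omega(f),\omega(f'))=\sum_x\varepsilon(\omega,x)\Delta(fx,f'x)$ whenever $\omega\in\Sigma_n$ and $f,f'$ agree below dimension $n$;*
- (c) *for each equation $(u,u')$, the element $\Delta(u(f),u'(f))$ does not depend on the instance $f$ in $P$.*

*Then there is a homomorphism $\varphi\colon L_n\to M$ with $\Delta(u,u')=\varphi(v(u')-v(u))$.*

*Proof.* In a collapsible algebra $\Gamma$, consider the parallel pairs $(u,u')$ of $n$-cells for which $\Delta(hu,hu')$ is independent of the homomorphism $h\colon\Gamma\to P$. By (a) and (b) they form a congruence, and by (c) it is coherent. So all parallel pairs have this property, by Lemma 2.4.

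Choose a cone on the vertex of $P$ and extend it by Lemma 4.1. The value of $\Delta$ on the pair (2) is then independent of $f$. Call it $\varphi(\omega)$. For $u=\omega(f)$ we get
$$\Delta(\kappa(u),u)=\varphi(\omega)+\sum_x\varepsilon(\omega,x)\,\Delta(\kappa(fx),fx).$$
By induction, $\Delta(\kappa(u),u)=\varphi(v(u))$. The claim follows from (a), because parallel cells have the same $\kappa$. ∎

**Proposition 4.4.** *There is an exact sequence*
$$0\to V_n\to L_n\to V_{n-1}\oplus\mathbb Z\to0.$$
*In particular, $\operatorname{rank}V_n=\chi_n$ when $\Sigma$ is finite.*

*Proof.* Define $d\colon L_n\to L_{n-1}$ and $g\colon L_n\to\mathbb Z$ by the case $u=\omega$ of
$$d\,v(u)=v(tu)-v(su),\qquad g\,v(u)=1-\sum_x\varepsilon(u,x).\tag{3}$$
By (1) and induction, (3) holds for all $n$-terms $u$. Hence $d$ and $g$ vanish on $V_n$.

The element $d\omega$ is the weight of the equation $(s\omega(\pi),t\omega(\pi))$, so it lies in $V_{n-1}$. Conversely, a term joining the two sides of an $(n-1)$-dimensional equation of weight $e$ has weight mapping to $(e,1)$. This includes the case $e=0$. So the image of $(d,g)$ is $V_{n-1}\oplus\mathbb Z$.

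It remains to show that the projection $L_n\to M=L_n/V_n$ factors through $(d,g)$. Fix an $n$-term $\iota(a)\colon a\to a$ over $D_{n-1}$. For parallel $(n-1)$-cells $b,b'$ of $P$, let $\Delta(b,b')\in M$ be the class of $v(h)-v(\iota)$, where $h\colon b\to b'$ is any $n$-cell of $P$. This is well defined, and $\Delta(b,b)=0$.

For an $n$-term $u$ over a globular sum and an instance $f$ in $P$, formula (1) gives
$$\Delta(su(f),tu(f))=\theta(u)+\sum_x\varepsilon(u,x)\,\Delta(sfx,tfx),\qquad\theta(u)=v(u)-g(v(u))\,v(\iota).\tag{4}$$
For $n\geq2$ we use (4) to check the hypotheses of Lemma 4.3 for the $(n-1)$-truncation of $\Sigma$.

- For (a), let $u$ be the composite of two variables. Evaluating on loops shows that $\theta(u)=0$ in $M$, and (4) becomes (a).
- For (b), let $\omega\in\Sigma_{n-1}$. Replace each $(n-1)$-variable $y$ of $A_\omega$ by an $n$-variable $\tilde y\colon y\to y'$, and let $u$ join the two resulting copies of $\omega$. Then $\varepsilon(u,\tilde y)=\varepsilon(\omega,y)$, and evaluating on loops again gives $\theta(u)=0$.
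- For (c), let $u$ join the two sides of the given equation. It has no $n$-variables, so (4) is independent of $f$.

Thus $\Delta(b,b')=\varphi(v(b')-v(b))$ for some $\varphi\colon L_{n-1}\to M$. For $n=1$ this holds trivially, with $\varphi=0$.

Substitute this into (4) with $u=\omega\in\Sigma_n$. By (1) and (3) we get $\theta(\omega)=\varphi(d\omega)$. That is, $\omega=\varphi(d\omega)+g(\omega)\,v(\iota)$ in $M$, which is the required factorization. ∎

## 5 The number of axioms

### 5.1 A Higman–Neumann equation

Fix an $n$-term $\iota(a)\colon a\to a$ over $D_{n-1}$, and an $n$-term $\delta(x,y)\colon ty\to sx$ over a string of two $n$-variables. Any choice will do in this section. For $n$-cells $x,y$ with the same target, put
$$x/y=\delta\big(y,\delta(\iota(sx),x)\big)\colon sx\to sy.$$
From this we define units, inverses and composites by
$$1_a=\iota(a)/\iota(a),\qquad x^{-1}=Jx=1_{tx}/x,\qquad xy=x/Jy.$$
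From now on words are formed with these operations. When $n=1$ we put $H(c,p,z)=pz$.

A *δ-congruence* is an equivalence relation on $n$-cells that relates only parallel cells and is preserved by $\delta$. We need this weaker notion in Section 6, where preservation by the other operations has to be proved.

Let $B$ be a globular sum of dimension at most $n$, let $b$ be an $(n-1)$-variable that begins its string, and let $w\colon b\to b$ be an $n$-term over $B$. Prolong the string backwards by four new $n$-variables:
$$\cdot\xrightarrow{\ m\ }\cdot\xrightarrow{\ z\ }a\xrightarrow{\ x\ }a'\xrightarrow{\ r\ }b.$$
Put
$$y=m/Jz,\qquad\Phi(h)=\big((h/z)/(y/z)\big)/Jy,\qquad\Psi(h)=\big((h/Jr)/w\big)/r.$$
Let $\mathrm{HN}(w)$ be the equation $(x,\ JJ\Psi J\Phi Jx)$ over the prolonged sum.

**Lemma 5.1.** *Let $\sim$ be a δ-congruence containing all instances of $\mathrm{HN}(w)$. Then the $(n-1)$-cells and the classes of $n$-cells form a groupoid under the operations above, with $x/y=xy^{-1}$. Moreover, $w(f)\sim1$ for every instance $f$.*

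*Proof.* We work with classes. Given parallel $a,a'$, choose loops for $m,z,r$ and any instance of $B$ with $b=a'$. The equation writes the identity of $\hom(a,a')$ as a composite that begins and ends with $J$. So $J$ is bijective on all hom-sets.

It follows that $\Psi J\Phi$ is a bijection independent of all the parameters. It begins with $-/z$ and ends with $-/r$, and $z,r$ are arbitrary. So all right divisions are bijective.

Consequently $\Psi$ is bijective, and $\Phi$ does not depend on $m$ or $z$. For fixed $z$, the element $y=m/Jz$ ranges over all classes with target $a$. Thus $\Phi(h)$ is independent of the two arbitrary classes $y,z$ with target $a$.

Cancelling $-/Jy$ shows that $(h/z)/(y/z)$ does not depend on $z$. For $h=y=1_a$ this says that $Jz/Jz$ is constant. Since $J$ is surjective, $h/h=\iota(a)/\iota(a)=1_a$ for every $h$ with source $a$.

Taking $z=y$ now gives $(h/z)/(y/z)=(h/y)/1$. Hence $\Phi(1_a)=(Jy/1)/Jy$. This equals 1 for $y=1_a$, and so for all $y$. Since also $Jy/Jy=1$, cancellation gives $Jy/1=Jy$. We have obtained the classical identities for division:
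$$h/h=1,\qquad h/1=h,\qquad(h/z)/(y/z)=h/y.$$

They give $J(h/y)=(y/y)/(h/y)=y/h$, and hence $JJy=y$. They also give $(hy)/y=(h/Jy)/(1/Jy)=h$, so right multiplication is inverse to right division. The third identity with $y=mz$ reads $(h/z)/m=h/(mz)$, and inverting both maps gives associativity. Finally, $h1=h/1=h$, $1h=JJh=h$, $h\,Jh=h/h=1$ and $(Jh)h=Jh/Jh=1$.

In this groupoid the equation reads $x=xrw^{-1}r^{-1}$. Hence $w=1$. ∎

### 5.2 Combining equations

An equation $(u,u')$ over $A$ is *reduced* if $u(\rho)$ and $u'(\rho)$ are the same term for some $\rho\colon A\to P$.

Given an equation $E=(u,u')$ and an $(n-1)$-term $b$ over the same sum, define a loop at $b$ by
$$\lambda(E,b)=H(b,p,u')/H(b,p,u).$$
Here $p\colon t_0b\to s_0u$ is any 1-term. When $n=1$ we take $p$ to be a word in variables and units.

Every equation $E$ over $A$ has an associated reduced equation $\widehat E$. To define it, identify $P$ with the terms over the first vertex of $A$. Choose an $(n-1)$-cell $b$ of $P$ and a map $\rho\colon A\to P$. With $\lambda=\lambda(E,b)$, put $\widehat E=(\lambda(\rho),\lambda)$. This equation says that the value of $\lambda$ depends only on the first vertex.

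Next we define an auxiliary loop $w_0$ over a sum $B_0$. For $n=1$, let $B_0$ be a single vertex $b$ and put $w_0=1_b$.

For $n\geq2$, apply Lemma 2.6 to the variable $z$ of $Q$, using $H(c,p,z)$ as the term of coefficient 1. This gives a term parallel to $z$ of the form
$$U(c,p,z)=H\big(sz,p',H(c,p,z)\big)\,h,\tag{5}$$
where $p'$ and $h$ do not contain $z$. Fix also an $n$-term $K(y_1,y_2,y_3,y_4)\colon ty_4\to sy_1$ over a string of four $n$-variables. Let $B_0$ be obtained from $Q$ by replacing $z$ with a string $y_1,\dots,y_5$ starting at $b$. With any bracketing, put
$$w_0=y_1y_2y_3y_4\;U(c,p,y_5)\;y_5^{-1}\;K(y_1,y_2,y_3,y_4).$$

In both cases, let $\rho_0$ be a retraction of $B_0$ onto the disc $b$. For equations $E_1,\dots,E_l$ over $A_1,\dots,A_l$, consider the loop
$$w=w_0\;w_0(\rho_0)^{-1}\,\lambda(E_1,b)\cdots\lambda(E_l,b)$$
over $B_0\vee A_1\vee\dots\vee A_l$. We write $\mathrm{HN}(E_1,\dots,E_l)$ for $\mathrm{HN}(w)$.

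We say that a term *reflects* $\sim$ in an argument if two parallel values of that argument are related whenever they give related results, the other arguments being fixed.

**Lemma 5.2.** *Let $E_2,\dots,E_l$ be reduced, and let $\sim$ be a δ-congruence containing all instances of $\mathrm{HN}(E_1,\dots,E_l)$.*

1. *If $n\geq2$, then $K$ reflects $\sim$ in its third argument.*
2. *If $H$ preserves $\sim$ in its last argument, then it reflects $\sim$ there, and $\sim$ contains all instances of $E_1,\dots,E_l$.*

*Proof.* By Lemma 5.1 the classes form a groupoid, and every instance of $w$ is trivial.

For (1), extend the given $y_1,\dots,y_4$ to an instance of the whole sum. Replacing $y_3$ by a parallel cell changes only the factors $y_3$ and $K$ of $w_0$, and no other factor of $w$. If the class of $K$ is unchanged, so is that of $y_3$.

For (2), reflection is clear when $n=1$. When $n\geq2$, suppose that $H(c,p,z)\sim H(c,p,z')$ with $z,z'$ parallel. Then $U(c,p,z)\sim U(c,p,z')$ by (5). Compare two instances of $w$ that differ only in having $y_5=z$ or $y_5=z'$. Cancellation gives $z\sim z'$.

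Thus $\lambda(E_i,b)$ is trivial at an instance exactly when $E_i$ holds there modulo $\sim$. Let $f$ be any instance of $A_i$, and extend it to the whole sum as follows. Map each other $A_j$ through $P$, based at the first vertex of $f$ if $j<i$ and at the last if $j>i$. For $j\geq2$, use a map to $P$ that shows $E_j$ to be reduced. Choose any value of $b$ at the first vertex of $f$, and map $B_0$ through $\rho_0$.

The first two factors of $w$ now cancel, and $\lambda(E_j,b)$ is trivial for $j\neq1,i$. The case $i=1$ shows that $E_1$ holds at every instance. Its factor is therefore always trivial, and the cases $i\geq2$ follow. ∎

### 5.3 Algebras satisfying the reduced equations

Call an algebra *cancellative* if its $n$-cells form a groupoid under the operations of Section 5.1 and $H$ reflects equality in its last argument.

**Proposition 5.3.** *Let $E_1,\dots,E_q$ be equations whose weights generate $V_n$. If a cancellative algebra $X$ satisfies these and all reduced equations, then it satisfies all equations.*

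*Proof.* We show that each equation holds up to a constant, and then apply Lemma 4.3.

*Step 1: if an equation holds at one instance, it holds at every instance in the same component of $X$.* Regard the equation $E$ over $A$ as an equation over $D_1\vee A$. The associated reduced equation shows that its validity depends only on the value of the first vertex of $D_1$. Two instances of $A$ in one component extend to instances of $D_1\vee A$ with the same first vertex. This proves the claim.

It therefore suffices to check equations at instances that factor through a homomorphism $P\to X$. Fix such a homomorphism, and identify parallel $n$-cells of $P$ when they have the same image. The resulting quotient of $P$ inherits all the hypotheses. So we may assume that $X$ is a quotient of $P$ by a congruence.

*Step 2: the group of constants.* An $n$-term $\mu(a)\colon a\to a$ over $D_{n-1}$ defines a function on the $(n-1)$-cells of $X$. These functions form a group $M$ under pointwise composition. By Step 1, an element of $M$ is determined by any one of its values.

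The equation $\mu(sx)\,x=x\,\mu(tx)$ holds when $x$ is a unit, so it always holds. Hence $M$ is abelian. It acts freely on $n$-cells by $\mu\cdot x=\mu(sx)\,x$, and
$$(\mu\cdot x)y=\mu\cdot(xy)=x(\mu\cdot y),\qquad(\mu\cdot x)^{-1}=\mu^{-1}\cdot x^{-1}.\tag{6}$$

*Step 3: every equation $(u,u')$ has a defect, that is, an element $\mu\in M$ with $u'(f)=\mu\cdot u(f)$ for all $f$.* By Step 1 it suffices to arrange this at one instance.

Suppose first that $su$ is a variable. Take a retraction $\rho$ onto its disc and put $\mu=(u'u^{-1})(\rho)$. This works at any instance factoring through $\rho$, and it settles the case $n=1$.

For $n\geq2$, the case just treated shows that $U(c,p,-)$ is multiplication by a constant, so it is bijective on hom-sets. By (5) it is $H(c,p,-)$ followed by an injective map. Therefore $H(c,p,-)$ is surjective onto its target hom-set.

Now choose an instance $f$ of a general equation. Put $b=su(f)$, and let $e$ be any 1-cell of $P$. By surjectivity there is a loop $\ell$ at $b$ with
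$$H(b,e,\ell)=u'(f)\,u(f)^{-1}\,H(b,e,1_b).$$
Represent $b,e,\ell$ by terms over $D_0$, and evaluate them at the vertex $t_0a$ of $D_{n-1}$. The term $\mu(a)=H(a,e,\ell)/H(a,e,1_b)$ then satisfies $\mu(b)=u'(f)u(f)^{-1}$, as required.

*Step 4: multiplying the value of an $n$-variable $x$ by $\mu$ multiplies the value of a term $u$ by $\mu^{\varepsilon(u,x)}$.* By Step 3, $u$ differs by a constant from its normal form at $x$. For $n=1$ the claim follows from (6).

For $n\ge2$, let $\eta$ be the defect of the equation $\big(H(c,p,z),\,H(c,p,\mu\cdot z)\big)$. By (6), the normal form is multiplied by $\eta^{\varepsilon(u,x)}$, and hence so is $u$. Taking $u=x$ shows that $\eta=\mu$.

*Step 5: conclusion.* For parallel $n$-cells $u,u'$ of $P$, let $\Delta(u,u')$ be their defect. Steps 2–4 give the hypotheses of Lemma 4.3. So the defect of any equation is the image of its weight under a homomorphism $L_n\to M$. This homomorphism kills the weights of $E_1,\dots,E_q$, hence all of $V_n$. All defects are therefore trivial. ∎

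**Corollary 5.4.** *Let $\Sigma$ be finite, and put $q=\max(1,\chi_n)$. There are equations $E_1,\dots,E_q$ and a finite set $\mathcal R$ of reduced equations such that every cancellative algebra satisfying them satisfies all equations.*

*Proof.* We first check that the weights of equations already form a subgroup. Exchanging the two sides negates a weight. To add the weights of $(u_1,u_1')$ and $(u_2,u_2')$, substitute both equations into $P$ and take
$$\big(u_1\,H(tu_1,p,u_2),\ \ u_1'\,H(tu_1,p,u_2')\big)$$
for any 1-cell $p$ of $P$.

By Proposition 4.4, $V_n$ is free of rank $\chi_n$. So it is generated by the weights of $q$ equations $E_1,\dots,E_q$.

Let $\mathcal S$ be a finite basis, given by Proposition 4.2. By Proposition 5.3, $\mathcal S$ follows from cancellativity, the $E_i$ and the reduced equations. All of these are first-order conditions on algebras. By the compactness theorem, finitely many reduced equations suffice. ∎

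*Proof of Theorem 3.1.* Proposition 4.4 gives $\chi_n\geq0$, and together with Lemma 3.4 it gives the lower bound.

For the upper bound, take $E_i$ and $\mathcal R$ as in Corollary 5.4, and consider the $q$ equations
$$\mathrm{HN}(E_1,\mathcal R),\quad E_2,\ \dots,\ E_q.$$
Apply Lemmas 5.1 and 5.2 with equality as the δ-congruence. They show that an algebra satisfying the first equation is cancellative and satisfies $E_1$ and $\mathcal R$. So these $q$ equations form a basis. ∎

## 6 The operations of the next dimension

We now prove Proposition 3.3. The new operations have to make the relation "joined by an $(n+1)$-cell" a coherent congruence. A basis accounts for $q$ of them. The remaining two must produce reflexivity, symmetry, transitivity and compatibility with every operation in $\Sigma_n$. For this we choose the term $\delta$ of Section 5 with some care.

Let $n\geq2$. Choose $H$ and $K$ first, which is possible because neither depends on $\delta$. Choose also an $n$-term $N(c,p,z)$ over $Q$ from the target of $H(c,p,z)$ back to $c$. Given composable $n$-cells $x,y$, parallel $n$-cells $z,z'$ and a 1-cell $p\colon t_0y\to s_0z$, put
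$$T(x,y,p,z',z)=K\big(x,\ y,\ H(ty,p,z'),\ N(ty,p,z)\big)\colon ty\to sx.$$
Let $p_*$ be a 1-term and $z_*$ an $n$-term over the single vertex $t_0y$, and define
$$\delta(x,y)=T(x,y,p_*,z_*,z_*).$$
For $n=1$, choose $\delta$ arbitrarily, put $T=\delta$, and omit the arguments $p,z',z$ throughout.

Take $E_1,\dots,E_q$ and $\mathcal R$ as in Corollary 5.4, for this $\delta$. For each $\omega\in\Sigma_n$ and each $n$-variable $x$ of $A_\omega$, let $E_{\omega,x}$ be the equation between $\omega$ and a normal form of $\omega$ at $x$. Enlarge $\mathcal R$ by the finitely many reduced equations $\widehat E_{\omega,x}$.

The operations of dimension $n+1$ are the following.

- The operations $\alpha_1,\dots,\alpha_q$ go from the left side to the right side of $\mathrm{HN}(E_1,\mathcal R),E_2,\dots,E_q$ respectively.
- The operation $\beta$ takes a string $x_0\to x_1\to x_2$ of two $(n+1)$-cells to a cell $x_2\to x_0$.
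- The operation $\gamma$ has as arity the globular sum spanned by $x,y,p,z$, with each of $x,y,z$ replaced by a string of three $(n+1)$-cells, written $x_0\to x_1\to x_2\to x_3$ and similarly for $y,z$. It produces a cell
$$T(x_0,y_0,p,z_0,z_0)\to T(x_3,y_3,p,z_3,z_0).$$

**Lemma 6.1.** *In an algebra $X$ for the extended signature, write $u\sim u'$ if there is an $(n+1)$-cell $u\to u'$. Then $\sim$ is a coherent congruence on the $n$-truncation of $X$.*

*Proof.* We first show that $\sim$ is an equivalence relation. By $\alpha_1$, every $n$-cell $x$ satisfies $x\sim x_1$ for some $x_1$. This $x_1$ is a value of $J$, and hence a value of $\delta$. Applying $\alpha_1$ again and then $\beta$ gives a cycle
$$x\sim x_1\sim x_2\sim x$$
of length three through every $n$-cell.

Applying $\gamma$ to such cycles shows that every value of $\delta$ is related to itself. So $x\sim x_1\sim x_1$, and $\beta$ gives $x_1\sim x$. From $x\sim x_1\sim x$ it then gives $x\sim x$. A reflexive relation closed under $\beta$ is symmetric and transitive.

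By reflexivity, $\gamma$ now yields
$$T(x,y,p,z,z)\sim T(x',y',p,z',z)\quad\text{whenever }x\sim x',\ y\sim y',\ z\sim z'.\tag{7}$$
In particular, $\sim$ is a δ-congruence, so its classes form a groupoid by Lemma 5.1.

Next, $H$ preserves $\sim$ in its last argument. For $n=1$ this is clear. For $n\geq2$, apply (7) with $x=x'=y=y'=\iota(c)$ and use Lemma 5.2(1). By Lemma 5.2(2), $H$ also reflects $\sim$, and $\sim$ contains all instances of $E_1$ and $\mathcal R$. It contains those of $E_2,\dots,E_q$ because of $\alpha_2,\dots,\alpha_q$.

We can now show that each $\omega\in\Sigma_n$ preserves $\sim$. It is enough to treat instances $f,f'$ that differ at a single $n$-variable $x$, with $fx\sim f'x$. Write $E_{\omega,x}=(\omega,u)$. Since $u$ is a normal form at $x$, we have $u(f)\sim u(f')$.

By $\widehat E_{\omega,x}$, the loop $H(b,p,u)/H(b,p,\omega)$ has related values at $f$ and $f'$. Hence so does $H(b,p,\omega)$. For $n\geq2$ the values of $b,p$ agree, and reflection gives $\omega(f)\sim\omega(f')$. For $n=1$ we reach the same conclusion by cancelling $p(f)\sim p(f')$.

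Thus $\sim$ is a congruence. The quotient is cancellative and satisfies $E_1,\dots,E_q$ and $\mathcal R$. By Corollary 5.4 it satisfies all equations, so $\sim$ is coherent. ∎

Finally, let $A$ be a globular sum of dimension at most $n+1$, and let $X$ be the free algebra on $A$ for the extended signature. Every $(n+1)$-variable relates its source to its target. By Lemmas 6.1 and 2.3, any two parallel $n$-terms over $A$ are joined by an $(n+1)$-term. The extended signature is therefore adequate. This proves Proposition 3.3 and completes the proof of Theorem 3.2. ∎
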